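\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\title[Eighteen neighbourly simplices from five points]{Eighteen neighbourly
simplices in $\mathbb R^4$ from five points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Grytczuk, Kisielewicz and Przes\l awski recently proved that for every
$d\ge4$ there are $9\cdot2^{d-3}$ simplices of dimension $d$ in $\R^d$, any
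two of which meet in a set of dimension $d-1$. Their proof depends on nine
$4$-simplices whose $36$ contacts are certified one at a time. We give a
shorter proof. Our nine simplices come from an arrangement of nine
hyperplanes, and all their contacts are read off from the signs at five
vertices of this arrangement.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A family of $d$-simplices in $\R^d$ is called \emph{neighbourly} when any two
of its members meet in a set of dimension $d-1$. We write $S_d$ for the
maximum size of such a family.

For tetrahedra, the bounds $8\le S_3\le17$ of Bagemihl~\cite{Bag} were
narrowed by Baston~\cite{Bas}, and Zaks~\cite{Z91} showed that $S_3=8$. In
general $2^d\le S_d\le2^{d+1}$, by results of Zaks~\cite{Z81} and
Perles~\cite{Per}; see~\cite{AZ} for an exposition and~\cite{KP,K,GKP} for
better upper bounds. The lower bound was long believed to be exact. Grytczuk,
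Kisielewicz and Przes\l awski disproved this with the following theorem, of
which we give a simpler proof.

\begin{introthm}[\cite{GKP}]\label{thm:A}
The inequality $S_d\ge9\cdot2^{d-3}$ holds for all $d\ge4$. In particular,
$\R^4$ contains a neighbourly family of $18$ simplices.
\end{introthm}

\subsection*{The construction}
Let $t$ be the last coordinate of $\R^d$. Following~\cite{GKP}, we call a
family of $d$-simplices \emph{based} if every member lies in $\{t\ge0\}$ and
has a facet, its \emph{base}, in $\{t=0\}$. Such a family is \emph{pierced}
if the relative interiors of the bases have a common transversal line.
Zaks's doubling argument reduces Theorem~\ref{thm:A} to finding a based,
pierced, neighbourly family of nine simplices in $\R^4$. In~\cite{GKP} these
are given by eleven affine forms. They are checked by means of nine
identities with entries of up to seven digits and a table of $36$ contact
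points, one for each pair.

We take from~\cite{GKP} both this reduction and the combinatorial pattern of
the example, that is, which simplex lies on which side of which hyperplane
(Remark~\ref{rem:pattern}). The position of the hyperplanes is new. Near a
point where just four independent hyperplanes meet, the arrangement looks
like that of the coordinate hyperplanes, and the contacts among the polyhedra
containing the point need no computation (Lemma~\ref{lem:vertex}). We arrange
for five such points, whose polyhedra have the index sets
\begin{equation}\label{eq:cover}
   12345,\qquad 56789,\qquad 12349,\qquad 12678,\qquad 34678 .
\end{equation}
Every pair of indices occurs in one of these sets.

The hyperplanes are graphs $x=f_k(y,z,t)$ of affine functions, and the two
remaining requirements concern separate coefficients. The $x$-axis is a
transversal because the constant terms increase with $k$. The polyhedra can
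be turned into simplices because the coefficients of $y$ and $z$, viewed as
nine points in the plane, form seven prescribed Radon partitions.

\subsection*{Organisation}
The nine simplices are constructed in Section~\ref{sec:nine}.
Section~\ref{sec:doubling} contains the doubling step and the deduction of
Theorem~\ref{thm:A}. No result from the literature is used in the proofs.

\section{Nine simplices from nine hyperplanes}\label{sec:nine}
\subsection{The polyhedra}
Let $M$ be a sufficiently large number. Define affine functions of $(y,z,t)$
by $\varphi=4z-5t+M$ and
\begin{align*}
 g_1&=2y+2z-2,    & g_4&=100y-10z+200t+800, & g_7&=0,\\
 g_2&=10y+9z+t-1, & g_5&=-100y+4z-96t+100,  & g_8&=-5y+5z+5,\\
 g_3&=0,          & g_6&=50y+z-t-202,       & g_9&=y-4z+t+7,
\end{align*}
and put
\[
   f_k=g_k\quad(k\le4),\qquad f_5=g_5+\varphi,\qquad
   f_k=g_k+2\varphi\quad(k\ge6).
\]
On $\R^4$, with coordinates $(x,y,z,t)$, consider the forms $F_k=x-f_k$ and
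the polyhedra
\[
   K_i=\{\,t\ge0,\quad F_k\ge0\text{ for }k\in L_i,\quad
           F_k\le0\text{ for }k\in U_i\,\}\qquad(1\le i\le9),
\]
where the sets $L_i$ and $U_i$ are as follows.
\[
\begin{array}{c*{9}{c}}
\toprule
 i   & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\midrule
 L_i & \varnothing & 1 & 2 & 3 & 2,4 & 3,5,6 & 3,7 & 1,7,8 & 3,7,9\\
 U_i & 1,2,3 & 2,3,8 & 3,4,8 & 4,5,7 & 6,7 & 7 & 8,9 & 9 & \varnothing\\
\bottomrule
\end{array}
\]
By inspection,
\begin{equation}\label{eq:conflict}
   |U_i\cap L_j|=1\quad\text{and}\quad L_i\cap U_j=\varnothing
   \qquad\text{whenever }i<j .
\end{equation}
Thus, for any two of the polyhedra, exactly one form is required to be
nonnegative on one of them and nonpositive on the other.

The constant terms $h_k=f_k(0,0,0)$ are
\[
   -2<-1<0<800<M+100<2M-202<2M<2M+5<2M+7,
\]
and each element of $L_i$ is smaller than each element of $U_i$. Hence the
$x$-axis contains a point $A_i$ at which all the inequalities of $K_i$ other
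than $t\ge0$ are strict.

\subsection{Contacts}
A point of $\R^4$ with $t>0$ is a \emph{simple vertex} if exactly four of the
forms $F_k$ vanish at it and these four have no other common zero.

\begin{lemma}\label{lem:vertex}
If $K_i$ and $K_j$, $i\ne j$, contain a common simple vertex $Q$, then
$K_i\cap K_j$ has dimension $3$.
\end{lemma}

\begin{proof}
The four forms vanishing at $Q$ are affine coordinates on $\R^4$. All the
inequalities of $K_i$ and $K_j$ not given by these forms are strict at $Q$.
By~\eqref{eq:conflict}, near $Q$ the set $K_i\cap K_j$ is therefore obtained
by setting one coordinate equal to zero and imposing at most one sign
condition on each of the other three.
\end{proof}

\begin{lemma}\label{lem:five}
For large $M$ there are simple vertices $Q_1,\dots,Q_5$ at which the forms
have the following signs.
\[
\begin{array}{c*{9}{c}c}
\toprule
 & F_1&F_2&F_3&F_4&F_5&F_6&F_7&F_8&F_9&\text{lies in $K_i$ for $i=$}\\
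\midrule
 Q_1 & 0&0&0&0&-&-&-&-&- & 1,2,3,4,5\\
 Q_2 & +&+&+&+&+&0&0&0&0 & 5,6,7,8,9\\
 Q_3 & 0&0&0&-&-&+&0&-&+ & 1,2,3,4,9\\
 Q_4 & 0&-&0&-&+&+&0&0&- & 1,2,6,7,8\\
 Q_5 & +&+&0&-&0&+&0&0&- & 3,4,6,7,8\\
\bottomrule
\end{array}
\]
Consequently $K_i\cap K_j$ has dimension $3$ for all $i\ne j$.
\end{lemma}

\begin{proof}
The equations $F_1=\dots=F_4=0$ say that $x=0$ and $g_1=g_2=g_4=0$. They have
a single solution $Q_1$, with $(y,z,t)=(-9,10,1)$. Likewise
$F_6=\dots=F_9=0$ says that $x=2\varphi$ and $g_6=g_8=g_9=0$, and there is a
single solution $Q_2$, with $(y,z,t)=(4,3,1)$. As $M\to\infty$, the other five
forms tend to $-\infty$ at $Q_1$ and to $+\infty$ at $Q_2$. This gives the
first two rows.

The remaining vertices lie in the plane $F_3=F_7=0$, on which $x=\varphi=0$
and $F_k=-g_k$ for all $k$. Consider the following three lines in
$(y,z,t)$-space, which do not depend on $M$. We parametrise them by $t$ and
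list the slopes of our functions along them.
\[
\begin{array}{cc*{8}{r}}
\toprule
 \text{line}&\text{direction}&g_1&g_2&g_4&g_5&g_6&g_8&g_9&\varphi\\
\midrule
 g_1=g_2=0 & (-1,1,1)  &  0 &   0 &  90 &   8 & -50 & 10 & -4 & -1\\
 g_1=g_8=0 & (0,0,1)   &  0 &   1 & 200 & -96 &  -1 &  0 &  1 & -5\\
 g_5=g_8=0 & (-1,-1,1) & -4 & -18 & 110 &   0 & -52 &  0 &  4 & -9\\
\bottomrule
\end{array}
\]
On each line $\varphi$ has negative slope. So it vanishes at exactly one
point, whose coordinate $t$ tends to $+\infty$ with $M$. For large $M$, every
$g_k$ of nonzero slope has the sign of its slope at this point. Adding the
coordinate $x=0$, we obtain $Q_3$, $Q_4$ and $Q_5$.

The last column in the statement is found by comparing the signs with $L_i$
and $U_i$. It consists of the sets~\eqref{eq:cover}, which cover all pairs,
so Lemma~\ref{lem:vertex} gives the final assertion.
\end{proof}

\subsection{From polyhedra to simplices}
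The polyhedra $K_i$ need not be bounded. A projective map and two truncations
correct this.

\begin{proposition}\label{prop:nine}
There is a based, pierced, neighbourly family of nine simplices in $\R^4$.
\end{proposition}

\begin{proof}
Let $p_k\in\R^2$ consist of the coefficients of $y$ and $z$ in $f_k$:
\begin{gather*}
 p_1=(2,2),\quad p_2=(10,9),\quad p_3=(0,0),\quad p_4=(100,-10),\quad
 p_5=(-100,8),\\
 p_6=(50,9),\quad p_7=(0,8),\quad p_8=(-5,13),\quad p_9=(1,4).
\end{gather*}
For no $i$ are the points indexed by $L_i\cup U_i$ collinear. For
$2\le i\le8$ the sets $L_i$ and $U_i$ give a Radon partition of these points:
a point lies inside a triangle, or two segments cross. Indeed, for
$i=2,\dots,8$ in turn (read row by row),
\begin{align*}
 175p_1&=36p_2+137p_3+2p_8, & 50p_2&=3p_3+7p_4+40p_8,\\
 9p_3&=4p_4+4p_5+p_7,       & 25p_2+p_4&=7p_6+19p_7,\\
 p_3+4p_5+8p_6&=13p_7,      & 15p_3+33p_7&=8p_8+40p_9,\\
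 15p_1+3p_7+2p_8&=20p_9.
\end{align*}
In each identity the weights $\lambda_k$ are positive and have the same sum
on both sides. The terms in $x$, $y$ and $z$ therefore cancel in
\begin{equation}\label{eq:radon}
   \sum_{k\in L_i}\lambda_kF_k-\sum_{k\in U_i}\lambda_kF_k
   =\alpha_i-\beta_i\,t\qquad(2\le i\le8).
\end{equation}
Evaluating at $A_i$ shows that $\alpha_i>0$. Choose $N>0$ so that
$\beta_i+N\alpha_i>0$ for all these $i$.

Put $F_k'=F_k+Nh_kt$, and define $K_i'$ in the same way as $K_i$, with $F_k'$
in place of $F_k$. On the half-space $t\ge0$, the projective map
$\pi(q)=q/(1+Nt)$, where $q=(x,y,z,t)$, satisfies
\[
   F_k'(\pi(q))=\frac{F_k(q)}{1+Nt}.
\]
So $\pi$ maps $K_i$ into $K_i'$, and it fixes $A_i$. By
Lemma~\ref{lem:five}, each $K_i'\cap K_j'$ with $i\ne j$ contains a
tetrahedron. By~\eqref{eq:conflict} it lies in a hyperplane, and so it has
dimension $3$.

Fix $i$ and pick three indices $k\in L_i\cup U_i$ whose points $p_k$ are not
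collinear. The corresponding forms $\pm F_k'$, signed so as to be nonnegative
on $K_i'$, together with $t$ are affine coordinates $s_1,\dots,s_4$ on
$\R^4$. If $2\le i\le8$, then passing from $F_k$ to $F_k'$ changes the right
side of~\eqref{eq:radon} to $\alpha_i-(\beta_i+N\alpha_i)t$. Solving for the
fourth form, we get
\[
   K_i'=\{\,s_1,\dots,s_4\ge0,\quad c_1s_1+\dots+c_4s_4\le\alpha_i\,\}
\]
with $c_1,\dots,c_4>0$. This is a simplex with a facet in $\{t=0\}$. If $i=1$
or $i=9$, then $K_i'$ is the orthant $s_1,\dots,s_4\ge0$. We cut it down to a
simplex by the inequality $s_1+\dots+s_4\le T$, with $T$ so large that this
inequality is strict at $A_i$ and on a tetrahedron chosen in advance in each
$K_i'\cap K_j'$.

The nine simplices so obtained form a based neighbourly family. The $x$-axis
meets the relative interior of the $i$-th base at $A_i$.
\end{proof}

\begin{remark}[An explicit choice]
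One may take $M=900$. The vertices $Q_1,\dots,Q_5$ are then
\begin{gather*}
  (0,-9,10,1),\qquad(1814,4,3,1),\qquad(0,-944,945,936),\\
  (0,1,0,180),\qquad(0,-99,-100,100).
\end{gather*}
\end{remark}

\begin{remark}[Origin of the pattern]\label{rem:pattern}
The sets $L_i$ and $U_i$ come from \cite[Table~2]{GKP}. Our $K_1,\dots,K_9$
correspond to its rows $1,7,8,5,4,3,9,6,2$, and our $F_1,\dots,F_9$ to its
positions $9,10,11,2,3,4,7,1,6$, with the signs in position $2$ reversed.
Positions $5$ and $8$ separate no pair; the two truncations take their place.
\end{remark}

\section{From nine simplices to \texorpdfstring{Theorem~\ref{thm:A}}{Theorem A}}
\label{sec:doubling}
The next lemma is the construction of Zaks~\cite{Z81} (see also~\cite{AZ}),
in the version for based families used in~\cite{GKP}.

\begin{lemma}[Doubling]\label{lem:double}
Suppose that $d\ge3$ and that $\R^d$ contains a based, pierced, neighbourly
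family of $m$ simplices. Then $S_d\ge2m$, and $\R^{d+1}$ contains a based,
pierced, neighbourly family of $2m$ simplices.
\end{lemma}

\begin{proof}
Denote the simplices by $P_1,\dots,P_m$ and the coordinates by $(x,y,z,t)$,
where $z\in\R^{d-3}$. After an affine change of $(x,y,z)$, the relative
interior of the base of $P_i$ contains a point $(u_i,0,0,0)$ with $0<u_i<1$.
Near this point $P_i$ coincides with the half-space $t\ge0$. Stretching $y$,
$z$ and $t$ by a large factor, we may therefore assume that
\[
   P_i\supseteq I_i\times[-1,1]\times[-1,1]^{d-3}\times[0,1],
\]
where $I_i\subseteq(0,1)$ is an open interval containing $u_i$. Let $P_j^*$
be the image of $P_j$ under $(x,y,z,t)\mapsto(y,x,z,-t)$. Then
\[
   I_i\times I_j\times[-1,1]^{d-3}\times\{0\}\ \subseteq\ P_i\cap P_j^*
   \ \subseteq\ \{t=0\}
\]
for all $i$ and $j$. Hence the $2m$ simplices $P_i$, $P_j^*$ form a
neighbourly family. The line $s\mapsto(s,-s,0,s)$ is in the interior of $P_i$
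at $s=u_i$, and in the interior of $P_j^*$ at $s=-u_j$.

Now regard $\R^d$ as the base hyperplane of $\R^{d+1}$ and form the pyramids
over these $2m$ simplices with one apex above it. A ray from the apex meets
$\R^d$ at most once, so two pyramids intersect in the pyramid over the
intersection of their bases, which has dimension $d$. The pyramids thus form
a based neighbourly family, and the line just found pierces it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Start from Proposition~\ref{prop:nine} and apply the second assertion of
Lemma~\ref{lem:double} repeatedly. For each $d\ge4$ this yields a based,
pierced, neighbourly family of $9\cdot2^{d-4}$ simplices in $\R^d$. The first
assertion of the lemma then gives $S_d\ge9\cdot2^{d-3}$.
\end{proof}

\end{document}
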